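# Amplitude death by delay mismatch in mean-field coupled time-delay systems: sharp thresholds and an exponential delay limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far mismatch of the intrinsic delays can extend amplitude death (AD) in $N$ time-delay oscillators coupled through mean-field diffusion. Let $a$ be the damping, $\beta$ the feedback gain, $\epsilon$ the coupling strength and $Q$ the mean-field density. For equal long delays, AD requires $\epsilon(1-Q)\ge\beta-a$. Mismatch lowers this requirement to $\epsilon>\beta-a$, for every $Q\in(0,1]$, and no further. Between the two thresholds, widely spread random delays of scale $T$ sustain AD up to $T=e^{\gamma N+O(\ln N)}$, and AD fails beyond that scale. The exponent $\gamma$ is explicit and does not depend on the delay distribution. Delays proportional to the divisors of a factorial sustain AD at every scale. We also prove a global version for Lipschitz nonlinearities, whose exponent agrees with $\gamma$ at strong coupling.

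> Oscillators with different internal delays can silence one another, because their delayed feedbacks cancel in the mean field. In a finite population the cancellation fails at rare frequencies, and longer delays make more frequencies available. The balance of these two effects fixes the number of oscillators needed for AD: it grows as the logarithm of the delay, with a coefficient that we calculate exactly.

## I. Introduction

Amplitude death is the stabilization, through coupling, of a steady state that is unstable in the isolated units. It can be induced by a spread of frequencies [1], by a coupling delay [2], or by mean-field diffusion [3]. For units with an *intrinsic* delay, it has been studied mainly with dynamic or delayed connections [4,5].

Banerjee and Biswas [6] considered intrinsic time-delay systems under instantaneous mean-field diffusion. In simulations and in a circuit, they found that changing the delay mismatch of two units leads through anticipatory or lag synchronization to AD. Their analytical AD condition, $Q<1-\delta/\epsilon$, concerns equal delays and contains a fitted constant $\delta$. It does not describe death caused by mismatch. They proposed networks with distributed intrinsic delays as an extension.

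Several related results are known. Distributed coupling delays enlarge death regions [7]. In a scalar equation, convex delay kernels are particularly stabilizing [8], and stability with a single delay implies stability for every kernel of the same mean [9]. Michiels and Niculescu [10] characterized stability along rays in delay space, including the role of rational dependence ("delay interference"). Yanchuk *et al.* [11] showed that stability for all delays is equivalent to stability for hierarchically large ones. Recent work treats systems with many long delays by a mean-field approach [12], and stabilization by parameter disorder [13]. To our knowledge, the longest delay that a finite mismatched population can tolerate has not been determined.

In this paper we determine it for the model of Ref. [6]. The main result, Theorem 1, locates the loss of AD for random delays to within a power of $N$ on an exponential scale. Theorem 2 gives the exact limit of what any choice of long delays can achieve. Theorem 3 gives global AD without assuming differentiability. All results are analytical.

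Section II describes the model. Section III contains the stability analysis, Sec. IV gives examples, and Sec. V summarizes.

## II. Mean-field coupling

The network is

$$\dot x_j=-ax_j-bf\big(x_j(t-\tau_j)\big)+\epsilon\,(Q\overline X-x_j),\qquad \overline X=\frac1N\sum_{j=1}^N x_j, \tag{1}$$

with $a,\epsilon,\tau_j>0$, $0<Q\le1$ and $f(0)=0$. Until Sec. III E, $f$ is $C^1$ near zero and $\beta=bf'(0)>0$. We write

$$c=a+\epsilon,\qquad k=\epsilon Q,\qquad \sigma=c-k=a+\epsilon(1-Q),\qquad \rho=\beta/c .$$

The coupling matrix is a multiple of the identity plus a rank-one matrix. The characteristic function at the origin is therefore

$$\Delta(\lambda)=[1-H(\lambda)]\prod_j d_j(\lambda),\qquad d_j=\lambda+c+\beta e^{-\lambda\tau_j},\qquad H=\frac kN\sum_j\frac1{d_j}. \tag{2}$$

Let $\Pi=\{\operatorname{Re}\lambda\ge0\}$. We say that *AD occurs* if $\Delta$ has no zero in $\Pi$, and that the origin is *unstable* if $\Delta$ has a zero with positive real part. These imply local exponential stability and instability of (1), respectively [14].

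If $\beta<c$, no $d_j$ vanishes in $\Pi$, and the zeros of $\Delta$ there are the solutions of

$$K(\lambda)=\frac{\lambda+c}{k},\qquad K(\lambda)=\frac1N\sum_j\frac1{1+we^{-\lambda\tau_j}},\qquad w=\frac{\beta}{\lambda+c}. \tag{3}$$

In $\Pi$ we have $|w|\le\rho<1$, so $K$ is bounded and analytic. There is no root at any point of $\Pi$ where

$$\operatorname{Re}K(\lambda)<c/k. \tag{4}$$

## III. Stability analysis

### A. Linear stability analysis: arbitrary delays

We begin with two standard facts. If $\beta\le\sigma$, then $|d_j|>c-\beta\ge k$ throughout $\Pi$. Hence $|H|<1$, and AD occurs for all delays.

If $\beta>\sigma$ and all delays equal $\tau$, then $\Delta=d_1^{N-1}(\lambda+\sigma+\beta e^{-\lambda\tau})$. By Hayes' criterion [15], AD occurs exactly when

$$\tau<\frac{\arccos(-\sigma/\beta)}{\sqrt{\beta^2-\sigma^2}}, \tag{5}$$

whatever the value of $N$. Thus the constant of Ref. [6] is $\delta=\beta-a$ in the long-delay limit.

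Next we bound what mismatch can achieve. Suppose the origin is not unstable, and consider

$$e^{-\lambda\sum_j\tau_j}\,\Delta(-\lambda)/\Delta(\lambda).$$

Zeros on the imaginary axis cancel, so this function is analytic in $\Pi$ and has modulus one on the axis. It is bounded, because in $\Pi$ the numerator is $O(|\lambda|^N)$ and $\Delta\sim\lambda^N$. By the Phragmén–Lindelöf principle its modulus is at most one.

For real $x\in(0,\sigma)$ we have $0<H(x)<1$ and $0<H(-x)<k/(k+\beta)$. Evaluation at $\lambda=x$ gives

$$\prod_j\frac{\beta+(c-x)e^{-x\tau_j}}{c+x+\beta e^{-x\tau_j}}\le\frac{1-H(x)}{1-H(-x)}<1+\frac k\beta . \tag{6}$$

Let all $\tau_j\to\infty$, so that $H(x)\to k/(c+x)$ and $H(-x)\to0$, and then let $x\to0$. We find that the origin is unstable whenever all delays are sufficiently long, unless

$$\beta^N\le c^{N-1}\sigma . \tag{7}$$

### B. Large deviation estimate: amplitude death with random delays

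Let $\tau_j=T\xi_j$, where the $\xi_j$ are independent with density $g$ on $(0,\infty)$. We assume that $g$ has finite second moment and, extended by zero, finite total variation $V$. "With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$. Constants are independent of $N$ and $T$.

Suppose $\sigma<\beta<c$. Define

$$h(\phi)=\operatorname{Re}\frac1{1-\rho e^{i\phi}}=\sum_{m\ge0}\rho^m\cos m\phi,\qquad Z(s)=\frac1{2\pi}\int_0^{2\pi}e^{sh(\phi)}d\phi,$$

$$\boxed{\;\gamma=\max_{s>0}\Big[\frac{sc}{k}-\ln Z(s)\Big].\;} \tag{8}$$

The mean of $h$ is $1$, its maximum is $1/(1-\rho)$, and $1<c/k<1/(1-\rho)$. The maximum in (8) is therefore positive and attained at a unique $s$, which we now fix. Under the probability measure $d\nu=e^{sh}d\phi/(2\pi Z)$, the mean of $h$ is $c/k$.

We call $g$ *admissible* if

$$K_g(\zeta):=\int_0^\infty\frac{g(\xi)\,d\xi}{1+\rho e^{-\zeta\xi}}\ne\frac ck\qquad\text{for all }\zeta\in\Pi. \tag{9}$$

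This is the long-delay stability condition of the infinite population. We show that it implies AD for $T_0\le T\le T_1:=N^{-3}e^{\gamma N}$, with a constant $T_0$.

*(i) Two bounds.* Integration by parts gives $|\int ge^{-\zeta\xi}d\xi|\le V/|\zeta|$ in $\Pi$. Expanding (9) in a geometric series yields

$$|K_g(\zeta)-1|\le\frac V{|\zeta|}\ln\frac1{1-\rho}. \tag{10}$$

For $\Omega>0$, the density of $\Omega\xi \bmod 2\pi$ relative to the uniform density is a Riemann sum for $\int g$, with step $2\pi/\Omega$. It is therefore at most

$$1+2\pi V/\Omega. \tag{11}$$

Fix $R$ so large that the right side of (10) is below $\sigma/(2k)$ at $|\zeta|=R$, and $\ln(1+2\pi V/R)<\gamma/2$.

*(ii) Low frequencies.* On the half-disc $\zeta\in\Pi$, $|\zeta|\le R$, we have

$$K(\zeta/T)=\frac1N\sum_j\frac1{1+\rho e^{-\zeta\xi_j}}+O(1/T).$$

The average has Lipschitz constant $O(N^{-1}\sum_j\xi_j)$. By the law of large numbers it converges to $K_g$ uniformly, in probability. By (9), $|K_g-c/k|$ has a positive minimum on the half-disc.

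Hence there is a constant $T_0$ such that, w.h.p. and for all $T\ge T_0$, Eq. (3) has no root in $\Pi$ with $|\lambda|\le R/T$. By the choice of $R$, we may also require (4) on the semicircle $|\lambda|=R/T$.

*(iii) High frequencies.* Put $\omega_1=2\beta c/\sigma$, and take $T_0>R/\omega_1$. For $\lambda\in\Pi$ with $|\lambda|\ge\omega_1$, we have $|w|\le\sigma/(2c)$. Hence $|K|<c/k$, and (4) holds.

*(iv) Intermediate frequencies.* At $\lambda=i\Omega/T$, regard $\operatorname{Re}K$ as a harmonic function of $w$ in the disc $|w|\le\rho$. The maximum principle gives

$$\operatorname{Re}K(i\Omega/T)\le\max_\psi S(\Omega,\psi),\qquad S(\Omega,\psi)=\frac1N\sum_jh(\psi-\Omega\xi_j).$$

The function $S$ does not involve $T$. Markov's inequality for $e^{sNS}$, together with (11), gives

$$\mathbb P\big(S(\Omega,\psi)\ge c/k-1/N\big)\le e^{s}\,(1+2\pi V/\Omega)^Ne^{-\gamma N}. \tag{12}$$

W.h.p., $N^{-1}\sum_j\xi_j\le2\mathbb E\xi$, and then $S$ has a bounded Lipschitz constant. Cover $[R,\omega_1T_1]\times[0,2\pi]$ by a grid with mesh a small constant times $1/N$. On this event, $S$ is within $1/N$ of its value at the nearest grid point.

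There are $O(N^3)$ grid points with $\Omega\le N$, and (12) is $O(e^{-\gamma N/2})$ at each. There are $O(N^2T_1)$ other points, and (12) is $O(e^{-\gamma N})$ at each. These probabilities sum to $O(1/N)$. Thus $S<c/k$ on the whole rectangle w.h.p. Negative frequencies follow by conjugation.

For every $T\in[T_0,T_1]$, inequality (4) now holds on the boundary of the half-annulus $\lambda\in\Pi$, $R/T\le|\lambda|\le\omega_1$. By the maximum principle it holds inside. Together with (ii) and (iii), this proves AD.

### C. Second moment method: loss of amplitude death

We now show that $\gamma$ cannot be improved. The underlying count resembles that of the random energy model [16]: about $T$ frequencies are available, and each is resonant with probability about $e^{-\gamma N}$. We still assume $\sigma<\beta<c$, and take $N$ large.

*(i) Phases that force an unstable root.* Fix numbers $\theta_j\ge0$ with

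$$\tfrac12\mathbb E\xi\le\frac1N\sum_j\theta_j\le2\mathbb E\xi,\qquad\frac1N\sum_j\theta_j^2\le2\mathbb E\xi^2. \tag{13}$$

For a vector of phases $\phi=(\phi_1,\dots,\phi_N)$, put

$$G_\phi(\zeta)=\frac1N\sum_j\frac1{1-\rho e^{i\phi_j-\zeta\theta_j}}.$$

By (13), $|G_\phi''|$ is bounded by a constant in $\Pi$.

Let the $\phi_j$ be independent with the even law $\nu$. Then $G_\phi(0)$ has mean $c/k$, and $G'_\phi(0)$ has mean $-\kappa$, where

$$\kappa=\Big(\frac1N\sum_j\theta_j\Big)\sum_{m\ge1}m\rho^m\int\cos m\phi\,d\nu .$$

The Fourier coefficients of $h$ are positive, and hence so are those of $e^{sh}$. Thus $\kappa$ lies between two positive constants.

Let $r=\sqrt{(\ln N)/N}$. By Hoeffding's inequality [17], there is a constant $C_1$ such that

$$|G_\phi(0)-c/k|\le C_1r,\qquad|G'_\phi(0)+\kappa|\le C_1r \tag{14}$$

hold except with probability $1/N$. For a constant $M$ to be chosen, let $E$ be the set of $\phi$ satisfying (14) and

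$$M\ln N\le\sum_j\big[h(\phi_j)-c/k\big]\le2M\ln N. \tag{15}$$

For $\phi\in E$, let $\mathcal D$ be the closed disc with center $\zeta_0=[G_\phi(0)-c/k]/\kappa$ and radius $Mr^2/(2\kappa)$. By (15), $\operatorname{Re}\zeta_0\ge Mr^2/\kappa$, so $\mathcal D$ lies in the open right half-plane. By (14), $|\zeta|\le2C_1r/\kappa$ on $\mathcal D$. Taylor's formula gives

$$\big|G_\phi(\zeta)-c/k+\kappa(\zeta-\zeta_0)\big|\le C_2r^2\qquad(\zeta\in\mathcal D),$$

with $C_2$ independent of $M$. Choose $M=2C_2+4$, so that $\kappa|\zeta-\zeta_0|=(C_2+2)r^2$ on $\partial\mathcal D$. By Rouché's theorem, *every analytic function within $r^2$ of $G_\phi-c/k$ on $\mathcal D$ has a zero in $\mathcal D$.*

*(ii) The volume of $E$.* By the Berry–Esseen theorem [18], (15) has $\nu^{\otimes N}$-probability of order $N^{-1/2}\ln N$. Hence $\nu^{\otimes N}(E)\ge N^{-1/2}$.

On $E$, the density of $\nu^{\otimes N}$ relative to uniform phases is

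$$Z^{-N}e^{s\sum_j h(\phi_j)}\le N^{2Ms}e^{\gamma N}.$$

The probability $q$ of $E$ under uniform phases therefore satisfies

$$q\ge N^{-2Ms-1/2}e^{-\gamma N}. \tag{16}$$

*(iii) A frequency that realizes these phases.* Replace $g$ by its averages over consecutive cells of length $N^{-2}$. This changes the law of the whole sample by at most $V/N$ in total variation.

We may thus assume $\xi_j=\theta_j+N^{-2}Y_j$, where $N^2\theta_j$ is an integer and the $Y_j$ are independent, uniform on $[0,1)$, and independent of the $\theta_j$. W.h.p. the $\theta_j$ satisfy (13), and we condition on them.

We adapt the two-point sampling construction [19]. Let $P=\lceil N^{2Ms+3}e^{\gamma N}\rceil$ and choose a prime $p\in[P,2P]$. Let $u_j,u_j'$ be the first two base-$p$ digits of $Y_j$. For $0\le n<n_*=\lfloor p/N\rfloor$, put $\Omega_n=2\pi N^2(p+n)$. Then

$$\frac{\Omega_n\xi_j}{2\pi}\equiv(p+n)Y_j\equiv\frac{u_j'+nu_j}{p}+O(1/N)\pmod 1.$$

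Using auxiliary independent variables $U_{jn}$, uniform on $[0,1)$, define

$$\phi^{(n)}_j=\pi-2\pi\,\frac{u'_j+nu_j+U_{jn}}p \pmod{2\pi}.$$

Then $-e^{-i\Omega_n\xi_j}=e^{i\phi_j^{(n)}}+O(1/N)$.

For $n\ne n'$, the map $(u,u')\mapsto(u'+nu,\,u'+n'u)$ is a bijection modulo $p$. The vectors $\phi^{(n)}$ are therefore uniform and pairwise independent. By (16), the number of them lying in $E$ has mean $n_*q\ge N$, and its variance is at most its mean. By Chebyshev's inequality, some $\phi=\phi^{(n)}$ lies in $E$ with probability at least $1-1/N$.

Take this $n$, put $A=2Ms+6$, and let $T\ge N^Ae^{\gamma N}$. For $\zeta\in\mathcal D$, the point $\lambda=(\zeta+i\Omega_n)/T$ satisfies $|\lambda|=O(1/N)$. Consequently

$$K(\lambda)-\frac{\lambda+c}k=G_\phi(\zeta)-\frac ck+O(1/N).$$

Since $1/N=o(r^2)$, step (i) supplies a root with $\operatorname{Re}\lambda>0$.

*(iv) The remaining regimes.* Suppose $K_g=c/k$ at a point with $\operatorname{Re}\zeta>0$. The function $K_g$ is not constant, by (10). Apply the law of large numbers and Rouché's theorem on a small circle around that point. This gives instability w.h.p. for all $T$ above a constant.

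Suppose instead that $\beta>c$, and fix $0<x<\min\{\sigma,\beta-c\}$. The logarithm of each factor on the left of (6) is bounded, increases with $\tau_j$, and tends to $\ln[\beta/(c+x)]>0$. Its expectation is therefore positive at some $T=T_0$. By the law of large numbers, (6) fails w.h.p. for all $T\ge T_0$.

We have obtained our main result.

**Theorem 1.** *Let $\tau_j=T\xi_j$, with $g$ of bounded variation and finite second moment.*

*(a) If $\beta\le a+\epsilon(1-Q)$, AD occurs for all delays.*

*(b) If $a+\epsilon(1-Q)<\beta<a+\epsilon$ and $g$ is admissible, there are constants $T_0$ and $A$ such that, w.h.p.,*

$$\text{AD occurs for all }T\in[T_0,\;N^{-3}e^{\gamma N}],$$

$$\text{the origin is unstable for all }T\ge N^{A}e^{\gamma N}.$$

*The exponent $\gamma$ is given by (8) and does not depend on $g$.*

*(c) If $\beta>a+\epsilon$, the origin is unstable w.h.p. for all $T$ above a constant independent of $N$. The same holds in the parameter range of (b) if (9) fails at a point with $\operatorname{Re}\zeta>0$.*

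Note that every convex nonincreasing density is admissible throughout the range of (b). Such a density is a mixture of triangular densities $2\ell^{-1}(1-\xi/\ell)$ on $[0,\ell]$, as in Pólya's criterion [18]. For a triangular density, with $\varphi=\Omega\ell$,

$$\operatorname{Re}K_g(i\Omega)=1+\frac2{\varphi^2}\sum_{m\ge1}(-\rho)^m\frac{1-\cos m\varphi}{m^2}.$$

The sum is even, $2\pi$-periodic and zero at $\varphi=0$. Its derivative is $-\arg(1+\rho e^{i\varphi})\le0$ on $[0,\pi]$. Hence $\operatorname{Re}K_g\le1<c/k$ on the axis, and by the maximum principle throughout $\Pi$.

Shifting $g$ to the right by $\xi_0$ changes $K_g$ by at most $V\xi_0/(1-\rho)$. The shifted density is therefore admissible if

$$V\xi_0<(1-\rho)\,\sigma/k. \tag{17}$$

All delays then exceed $\xi_0T$, so for large $T$ the origin of *every* isolated unit is unstable.

Finally, the range of $h$ has length $2\rho/(1-\rho^2)$. Hoeffding's lemma [17] gives the elementary bound

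$$\gamma\ge\frac12\left[\frac{\sigma\,(c^2-\beta^2)}{k\beta c}\right]^2. \tag{18}$$

### D. Commensurate delays: amplitude death at every scale

We next ask whether special delay ratios remove the upper limit on $T$. Let $\tau_j=T\xi_j$ with fixed $\xi_j>0$. Call an integer relation $\sum_jm_j\xi_j=0$ *odd* if $\sum_jm_j$ is odd. The first argument specializes the delay interference mechanism of Ref. [10].

Let $\mathcal Z$ be the closure of $\{(e^{-i\Omega\xi_j})_j:\Omega\in\mathbb R\}$. By Kronecker's approximation theorem, $(-1,\dots,-1)\in\mathcal Z$ exactly when there is no odd relation.

Suppose there is none, and $\sigma<\beta<c$. The function $N^{-1}\sum_j(1-\rho e^{-\zeta\xi_j})^{-1}$ decreases from $1/(1-\rho)$ to $1$ on the positive axis. It therefore equals $c/k$ at some $\zeta_0>0$. Choose $\Omega$ with all $e^{-i\Omega\xi_j}$ close enough to $-1$. For every large $T$, Rouché's theorem gives a root $\lambda=(\zeta+i\Omega)/T$ with $\zeta$ near $\zeta_0$. For $\beta\ge c$, instability follows from (7).

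Suppose there is an odd relation. At $\beta=\sigma$ we have $|i\omega+c+\beta z_j|\ge k$, with equality only for $\omega=0$ and $z_j=-1$. By compactness,

$$\sup_{\omega\in\mathbb R,\;z\in\mathcal Z}\ \frac kN\sum_j\frac1{|i\omega+c+\beta z_j|}<1.$$

This persists for slightly larger $\beta$, and gives $|H|<1$ in $\Pi$ for every $T$.

To reach all $\beta<c$, we use a multiplicative Følner sequence, a tool from ergodic theory [20]. Take one oscillator with delay $Td$ for each divisor $d$ of $n!$. We claim that

$$\limsup_{n\to\infty}\ \sup_{T>0,\;\omega\in\mathbb R}\operatorname{Re}K(i\omega)\le1. \tag{19}$$

Take any sequences $T_n,\omega_n$. Let $\mu_n$ be the empirical measure of the points $e^{-i\omega_nT_nd}$. Along a subsequence, $\mu_n\to\mu$ weakly and $\beta/(c+i\omega_n)\to w$, where $|w|\le\rho$ and $\operatorname{Re}w\ge0$.

For fixed $m\ge1$, the fraction of divisors $d$ with $md\nmid n!$ is at most

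$$\sum_{p\mid m}\frac{v_p(m)}{v_p(n!)+1}\longrightarrow0,$$

where $v_p$ is the exponent of the prime $p$. Thus $\int z^md\mu=\int z\,d\mu$ for all $m\ge1$. Cesàro averaging in $m$ identifies this common value as $\mu(\{1\})\ge0$. Summing the geometric series in (3), we obtain

$$K(i\omega_n)\to1-\mu(\{1\})\,\frac w{1+w}.$$

The real part is at most one, which proves (19). By the maximum principle, (4) holds throughout $\Pi$ for large $n$. Combining this with (7) gives the following.

**Theorem 2.** *(a) If the $\xi_j$ satisfy no odd relation, then for every $\beta>\sigma$ the origin is unstable for all large $T$. If they satisfy one, there is $\beta_0>\sigma$ such that AD occurs for all $T>0$ whenever $\beta<\beta_0$.*

*(b) A network of some fixed finite size can show AD with all its delays arbitrarily long if and only if*

$$\epsilon>\beta-a.$$

*In that case, for every sufficiently large $n$, delays equal to $T$ times the divisors of $n!$ give AD for all $T>0$.*

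Note that the delays in (b) need not be exact. Errors of size at most $d_0$ change $K(i\omega)$ by at most $\beta d_0/(1-\rho)^2$, so a tolerance independent of $T$ is allowed.

### E. Popov method: global amplitude death

We now drop differentiability. Let $F=bf$ have Lipschitz constant $L<c$, and suppose

$$0\le\frac{F(x)}x\le B\quad(x\ne0),\qquad\eta_0:=\frac\sigma B-\frac L{c-L}>0. \tag{20}$$

Fix $0\le\eta<\eta_0$. We show that there is $\omega_*$, independent of $N$ and of the delays, such that

$$\frac1N\sum_j\cos\omega\tau_j\ge-\eta\qquad\text{for }|\omega|\le\omega_* \tag{21}$$

implies global asymptotic stability of the origin. We apply Popov's method [21] to the mean field.

Put $y=F(\overline X)$, $e_j=x_j-\overline X$ and $v_j(t)=F(x_j(t-\tau_j))$, and let $\bar v$ be the mean of the $v_j$. Then

$$\dot{\overline X}=-\sigma\overline X-\bar v,\qquad\dot e_j=-ce_j-(v_j-\bar v). \tag{22}$$

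Let $\|\cdot\|$ be the $L^2(0,t)$ norm, with a root mean square over $j$ for vectors. The letter $D$ denotes a $t$-independent multiple of the supremum norm of the initial data. The letter $C$ denotes a constant depending only on $c,\sigma,L$.

From (22), $\|e\|\le\|v\|/c+D$. Also $\|v\|\le\|y\|+L\|e\|+D$. Therefore

$$\|e\|\le\frac{\|y\|}{c-L}+D,\qquad\|v\|\le\frac{c\,\|y\|}{c-L}+D. \tag{23}$$

The first equation of (22) gives $\|\dot{\overline X}\|\le\|\bar v\|+D$ and $|\overline X(t)|\le\|\bar v\|/\sqrt{2\sigma}+D$. Hence

$$\|\dot y\|+|y(t)|\le C\|y\|+D.$$

Let $\tilde y$ equal $y$ on $[0,t]$ and zero elsewhere, and take $\omega_*\ge1$. Integrate its Fourier transform by parts. The part of $\tilde y$ at frequencies $|\omega|>\omega_*$ then has $L^2$ norm at most

$$\frac{\|\dot y\|}{\omega_*}+\frac{|y(0)|+|y(t)|}{\sqrt{\pi\omega_*}}\le\frac{C\|y\|}{\sqrt{\omega_*}}+D.$$

Put $y_*=N^{-1}\sum_j\tilde y(\cdot-\tau_j)$, so that $\|\bar v-y_*\|\le L\|e\|+D$. Plancherel's theorem and (21) give

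$$\int_0^ty\,y_*\ge-\eta\|y\|^2-\Big(\frac{C\|y\|}{\sqrt{\omega_*}}+D\Big)^2.$$

Multiply the first equation of (22) by $y$ and integrate. Using $\int_0^{\overline X(t)}F\ge0$, $y\overline X\ge y^2/B$ and (23), we get

$$\big(\eta_0-\eta-C^2/\omega_*\big)\|y\|^2\le D\|y\|+D^2.$$

Choose $\omega_*$ to make the bracket positive. Then $\|y\|$ and $\|v\|$ are at most $D$ for all $t$. Equations (22) are stable linear equations with square-integrable forcing, so $\sup_t|x_j|\le D$ and $x_j\to0$. This proves the claim.

It remains to verify (21). One choice is supplied by Fejér's inequality

$$\sum_{m=1}^{n-1}(n-m)\cos m\phi\ge-n/2.$$

If $n-m$ units have delay $mT$ for $m=1,\dots,n-1$, then (21) holds at all frequencies with $\eta=1/(n-1)$.

For random delays as in Sec. III B, define

$$J(\eta)=\sup_{u\ge0}\,[u\eta-\ln I_0(u)],$$

where $I_0$ is the modified Bessel function. Suppose $\inf_\Omega\mathbb E\cos\Omega\xi>-\eta_0$ and $0<\gamma'<J(\eta_0)$. Choose $0<\eta'<\eta<\eta_0$ such that both inequalities remain true with $\eta'$ in place of $\eta_0$. By (11), for $\Omega\ge R$,

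$$\mathbb P\Big(\frac1N\sum_j\cos\Omega\xi_j\le-\eta'\Big)\le(1+2\pi V/R)^Ne^{-NJ(\eta')}.$$

For large $R$ this is $o(e^{-\gamma'N})$. As in Sec. III B, a grid of fixed small mesh now covers $R\le\Omega\le\omega_*e^{\gamma'N}$, and the uniform law of large numbers covers $\Omega\le R$. Thus (21) holds w.h.p. for all $T\le e^{\gamma'N}$.

**Theorem 3.** *Under (20), the origin of (1) is globally asymptotically stable:*

*(a) for all $T>0$, if $n-m$ units have delay $mT$ for $m=1,\dots,n-1$, and $1/(n-1)<\eta_0$;*

*(b) w.h.p. for all $0<T\le e^{\gamma'N}$, if the delays are random, $\inf_\Omega\mathbb E\cos\Omega\xi>-\eta_0$ and $0<\gamma'<J(\eta_0)$.*

Convex nonincreasing densities have nonnegative cosine transforms, so they and their small shifts satisfy the hypothesis of (b).

Note that the exponent in (b) is asymptotically optimal when $f$ is $C^1$ and $B=\beta$. Let $\epsilon\to\infty$ with $\sigma<\beta$ fixed. Then $(h-1)/\rho\to\cos\phi$ uniformly, and both $(c/k-1)/\rho$ and $\eta_0$ tend to $\sigma/\beta$. Hence $\gamma$ and $J(\eta_0)$ have the same limit $J(\sigma/\beta)$.

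## IV. Examples

### A. Effect of intrinsic time-delay in a pair

For $N=2$, an odd relation exists exactly when the reduced ratio $\tau_2/\tau_1$ is a fraction with one even and one odd term. By Theorem 2(a), only ratios such as $2{:}1$ and $3{:}2$ can sustain mismatch-induced AD as both delays grow in proportion. Irrational ratios and ratios such as $3{:}1$ cannot.

The linear problem also fixes the lag at the boundary of AD. Let $\tau_d=\tau_2-\tau_1$, and consider a critical mode $(x_1,x_2)=(1,e^\chi)e^{i\omega t}$. Dividing its two equations gives

$$\frac{\sigma+i\omega+\frac k2(1-e^{-\chi})}{\sigma+i\omega+\frac k2(1-e^{\chi})}=e^{-i\omega\tau_d}.$$

The logarithm of the left side is odd in $\chi$, with derivative $k/(\sigma+i\omega)$ at zero. On the branch continuing the in-phase mode, therefore,

$$x_2(t)=e^{\omega^2\tau_d/k}\;x_1\!\left(t-\frac{\sigma}{k}\tau_d\right),$$

up to a relative error $O(\tau_d^3)$. The first-order lag equals $\tau_d$ only when $\sigma=k$.

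The values $a=1$, $\epsilon=5$, $Q=0.6$ used in Ref. [6] give $\sigma=k=3$, and the lag reported there is close to $\tau_d$. This comparison is only suggestive, because those oscillations have finite amplitude and a nonsmooth $f$.

### B. Effect of coupling in a network

*(i) Ikeda units.* Take $f=\sin$, $a=1$, $b=2$, $\epsilon=3$ and $Q=1$. By (5), equal delays give AD only for $\tau<2\pi/(3\sqrt3)\approx1.21$, at any $N$.

Now let $g$ be the exponential density shifted by $\xi_0<1/12$. It is admissible by (17), and (18) gives $\gamma\ge1/8$. W.h.p., AD therefore persists from a constant $T_0$ up to at least $N^{-3}e^{N/8}$.

*(ii) The circuit nonlinearity of Ref. [6].* Here $a=1$ and

$$F(x)=2.4\,[-1.19\max(x,0)+0.97\tanh(2.19x)].$$

This function has a corner at zero, so Theorem 1 does not apply. On a small interval around zero its slopes lie in $(0,5.1]$. Extend it by constants outside that interval, so that $B=L=5.1$.

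For $Q=1$ and $\epsilon=60$, we have $\eta_0=1/5.1-5.1/55.9>0.1$. Theorem 3(a) applies with $n=11$, that is, with $55$ units. The extended and original systems agree near zero, so the original network is locally asymptotically stable for every $T$. The equal-delay condition $Q<1-\delta/\epsilon$ excludes $Q=1$ at any coupling strength.

## V. Summary and conclusion

We have given a rigorous account of amplitude death caused by mismatch of intrinsic delays under mean-field diffusion.

*First*, mismatch lowers the critical coupling at long delays from $(\beta-a)/(1-Q)$ to exactly $\beta-a$. The latter value is finite even for purely diffusive coupling, $Q=1$.

*Second*, between these thresholds, admissible random delays sustain AD up to $\ln T=\gamma N+O(\ln N)$, with $\gamma$ given by (8). The population required to quench delays of scale $T$ is thus asymptotically $(\ln T)/\gamma$. Commensurate delays can remove the upper limit altogether.

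*Third*, for sector-bounded Lipschitz nonlinearities and sufficiently strong coupling, AD is global over an exponentially large range of delays.

Theorem 1 leaves out the boundary $\beta=a+\epsilon$ and densities for which (9) fails only on the imaginary axis. The exact power of $N$ at the transition, and generalized lag synchronization at finite amplitude, remain open.

## References

1. R. E. Mirollo and S. H. Strogatz, J. Stat. Phys. **60**, 245 (1990).
2. D. V. R. Reddy, A. Sen, and G. L. Johnston, Phys. Rev. Lett. **80**, 5109 (1998).
3. A. Sharma and M. D. Shrimali, Phys. Rev. E **85**, 057204 (2012).
4. K. Konishi, K. Senda, and H. Kokame, Phys. Rev. E **78**, 056216 (2008).
5. J. M. Höfener, G. C. Sethia, and T. Gross, Phil. Trans. R. Soc. A **371**, 20120462 (2013).
6. T. Banerjee and D. Biswas, Chaos **23**, 043101 (2013); arXiv:1305.0150.
7. F. M. Atay, Phys. Rev. Lett. **91**, 094101 (2003).
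8. R. F. V. Anderson, Math. Biosci. **105**, 81 (1991).
9. S. Bernard and F. Crauste, "Optimal linear stability condition for scalar differential equations with distributed delay," arXiv:1405.7333.
10. W. Michiels and S.-I. Niculescu, SIAM J. Control Optim. **45**, 2138 (2007).
11. S. Yanchuk, M. Wolfrum, T. Pereira, and D. Turaev, "Absolute stability and absolute hyperbolicity in systems with discrete time-delays," arXiv:2103.11670.
12. G. Giacomelli and A. Politi, "A mean field approach to multiple, long-delayed systems," arXiv:2606.12652.
13. A. N. Montanari, P. Zanin, and A. E. Motter, "Disorder-promoted stability," arXiv:2609.25226.
14. J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).
15. N. D. Hayes, J. London Math. Soc. **25**, 226 (1950).
16. B. Derrida, Phys. Rev. B **24**, 2613 (1981).
17. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
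18. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971).
19. B. Chor and O. Goldreich, J. Complexity **5**, 96 (1989).
20. V. Bergelson, Israel J. Math. **148**, 23 (2005).
21. V. M. Popov, *Hyperstability of Control Systems* (Springer, 1973).
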